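\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\Nov{\mathrm{Nov}}
\def\Com{\mathrm{Com}}
\def\As{\mathrm{As}}
\def\Lie{\mathrm{Lie}}
\def\Alt{\mathrm{Alt}}
\def\pre{\mathrm{pre}}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\def\cF{\mathcal F}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[On the Dong Property for an arbitrary operad]{On the Dong Property and optimal orders of locality for an arbitrary operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov and Sartayev determined the binary operads whose algebras obey the Dong Lemma on local formal distributions. We solve this problem for all operads, with no restriction on the arities, the relations, or the ground field. More generally, given any system of operations assumed to be local, we describe all operations whose locality follows, and we find the optimal general bound for their orders of locality. In characteristic zero, we compute the exact order in the Dong Lemma for every binary Dong operad: there are just three answers. As an application, we show that locality in degrees at most three implies locality in all degrees for Jordan and Malcev algebras, while no finite degree suffices for pre-Lie, dendriform, or Zinbiel algebras.
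\end{abstract}

\maketitle

\section{Introduction}

Two formal distributions $a(z),b(z)$ with coefficients in a Lie algebra are called local, of order at most $N$, if $(w-z)^N[a(w),b(z)]=0$. By the Dong Lemma \cite{Li,Kac}, if $a,b,c$ are pairwise local then each $m$-product
\[
\Res_w\,(w-z)^m[a(w),b(z)],\quad m\ge 0,
\]
is local to $c$. For this reason, a vertex or conformal algebra can be specified by generators, with locality verified on the generators only.

Conformal algebras make sense over other operads as well \cite{BDK}, including those with operations of higher arity (see, e.g., \cite{WLW}), but the lemma does not always survive. Bokut and Kolesnikov \cite{BK} proved it for Novikov algebras and disproved it for pre-Lie and dendriform ones. Kolesnikov and Sartayev \cite{KS1} found a criterion: a binary quadratic operad $\cP(V,R)$, $\dim V<\infty$, has this {\em Dong Property} if and only if
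\begin{equation}\label{eq:KS}
(V^\vee\mathbin{\vec\otimes}V^\vee)\cap R^\perp=0,
\end{equation}
that is, the monomials $(x_1\circ^i x_2)\circ^j x_3$ are linearly independent in the Koszul dual operad. In \cite{KS2} they extended the criterion to binary operads with relations of any degree, and related it to 2-varieties and to Manin white products. These criteria are qualitative and concern binary operations only. For Lie algebras, the exact orders of locality were found by Roitman \cite{Roit02}.

In this paper, we consider an arbitrary operad $\cP$ and an arbitrary system $\Sigma$ of its operations. We prove that the locality of $\Sigma$ implies the locality of an operation $f(x_1,\dots,x_n)$ if and only if the following holds. However the variables are divided into two nonempty parts, $f$ lies in the ideal generated by the values of $\Sigma$ on tuples of variables that meet both parts (Theorems \ref{thm:Sufficient} and~\ref{thm:Necessary}). The Dong Property then has to be tested on compositions of two operations only (Theorem~\ref{thm:Criterion}). Condition \eqref{eq:KS} is the case $r=2$ of a criterion for $r$-ary operads (Corollary~\ref{cor:Koszul}).

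The sufficient condition is quantitative. We measure locality by an ideal $C_N$ attached to a matrix of orders $N=(N_{ij})$, and show that the same matrix serves for $\Sigma$ and for all its consequences. In particular, the bound $\sum_{i<j}N_{ij}-n+1$ of \cite{Roit02} holds for every operad with the Dong Property. For each $r\ge2$, there is such an operad generated in arity $r$ for which the ideal $C_N$ cannot be enlarged (Theorem~\ref{thm:Optimal}).

Binary Dong operads with $\cP(3)\ne0$ fall into three types, modelled on $\Com$, $\As$, and $\Lie$. Let $a,b,c$ be pairwise local of order at most $N$, and let $m<N$. In characteristic zero, the greatest possible order of locality between an $m$-product of $a,b$ and $c$ is exactly
\[
\min\{N,\lfloor (3N-1)/2\rfloor-m\},\qquad 2N-m-1,\qquad 3N-m-1,
\]
according to the type (Theorem~\ref{thm:Exact}). We also find the sharp bound for products of any length within each type (Theorem~\ref{thm:Growth}). For instance, the exact order for Novikov algebras is $2N-m-1$, while the estimate in \cite{BK} is $3N-m$.

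Finally, we apply the criterion to binary operads that fail the Dong Property, asking whether the lemma is restored when all products of degree at most $d$ are assumed to be local. For Jordan and Malcev algebras $d=3$ suffices. For the dendriform splitting $\pre\cP$ of a non-nilpotent binary operad no $d$ suffices (Theorem~\ref{thm:Pre}). The failure for $d=2$ and quadratic $\cP$ was shown in \cite{KS1}.

The ground field $\Bbbk$ is arbitrary in Sections \ref{sec:Prelim}--\ref{sec:Optimal} and has characteristic zero in Sections \ref{sec:Binary} and~\ref{sec:Index}. Operads are symmetric, with components $\cP(n)$, $n\ge1$ (see \cite{LV}). Unary operations and infinite-dimensional components are allowed. We write $[n]=\{1,\dots,n\}$ and $z_{ij}=z_i-z_j$, and $\Res_z$ stands for the coefficient at $z^{-1}$.

\section{Operads and local distributions}\label{sec:Prelim}

We identify $\cP(n)$ with the multilinear component of the free algebra $\cP\langle x_1,\dots,x_n\rangle$. For $T=\{i_1<\dots<i_k\}$, put $x_T=(x_{i_1},\dots,x_{i_k})$. A {\em system of operations} $\Sigma$ in $\cP$ is a family of $S_k$-submodules $\Sigma(k)\subseteq\cP(k)$. For a nonempty $T\subseteq[n]$, let $W_T\subseteq\cP(n)$ be the span of the elements
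\[
g(\sigma(x_T),x_{[n]\setminus T}),\quad \sigma\in\Sigma(|T|),\ g\in\cP(n-|T|+1).
\]
A {\em cut} $J|K$ of a finite set is a partition into two nonempty parts. A subset {\em crosses} the cut if it meets both parts. For a cut of $[n]$, put
\[
W_{J|K}=\sum_{T\text{ crosses }J|K}W_T .
\]
Our main condition on $f\in\cP(n)$ is
\begin{equation}\label{eq:Cut}
f\in W_{J|K}\quad\text{for every cut $J|K$ of $[n]$}.
\end{equation}

Let $A$ be a $\cP$-algebra, and let $a=(a_1,\dots,a_n)$ be a tuple of formal distributions $a_i(z)=\sum_{m\in\mathbb Z}a_i(m)z^{-m-1}$ over $A$. For $f\in\cP(n)$, put
\[
f[a]=f(a_1(z_1),\dots,a_n(z_n))\in A[[z_1^{\pm1},\dots,z_n^{\pm1}]].
\]
The latter space is a module over $L_n=\Bbbk[z_1^{\pm1},\dots,z_n^{\pm1}]$. Denote by $D_n$ the subalgebra of $L_n$ generated by all $z_{ij}$. It is a graded polynomial algebra in $n-1$ variables. We call $f[a]$ {\em local} if it is annihilated by a power of each $z_{ij}$. The {\em products} of $a_1,\dots,a_n$ are the distributions
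\[
f_p(a_1,\dots,a_n)(z_n)=\Res_{z_1}\cdots\Res_{z_{n-1}}p\,f[a],\quad p\in D_n.
\]
For $n=2$ and $p=z_{12}^m$ this is the usual $m$-product.

\begin{definition}
A set $X\subseteq A[[z,z^{-1}]]$ is {\em $\Sigma$-local} if $\sigma[a_1,\dots,a_k]$ is local for all $\sigma\in\Sigma(k)$ and $a_1,\dots,a_k\in X$. Suppose $\Sigma$ generates $\cP$. The pair $(\cP,\Sigma)$ has the {\em Dong Property} if every $\Sigma$-local set $X$ over every $\cP$-algebra remains $\Sigma$-local after adjoining all products $\sigma_p(a_1,\dots,a_k)$ with $\sigma\in\Sigma(k)$, $a_i\in X$.
\end{definition}

If $\cP$ is generated by $\cP(r)$, $r\ge2$, we call it a {\em Dong operad} when the pair $(\cP,\cP(r))$ has the Dong Property.

To measure locality, fix nonnegative integers $N_{ij}=N_{ji}$ for $i\ne j$ in $[n]$, and put $|N|=\sum_{i<j}N_{ij}$. For disjoint $J,K\subseteq[n]$, let
\[
p_{J|K}=\prod_{i\in J,\,j\in K}z_{ij}^{N_{ij}}.
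\]
Denote by $C_N(T)$ the ideal of $D_n$ generated by $p_{J|K}$ for all cuts $J|K$ of $T$, and put $C_N=C_N([n])$. Thus $C_N(T)=0$ if $|T|=1$, and $C_N(\{i,j\})=(z_{ij}^{N_{ij}})$.

\begin{definition}
A tuple $a=(a_1,\dots,a_n)$ is {\em $(\Sigma,N)$-local} if $C_N(T)\,\sigma[a_T]=0$ for all nonempty $T\subseteq[n]$ and $\sigma\in\Sigma(|T|)$. Here $\sigma[a_T]$ is written in the variables $z_i$, $i\in T$.
\end{definition}

For binary operations, this says that $a_i$ and $a_j$ are local of order at most $N_{ij}$. In general, the condition holds, for example, if $z_{ij}^{N_{ij}}\sigma[a_T]=0$ for all $i\ne j$ in $T$.

Consider the graded $D_n$-modules
\[
E_N=\sum_T W_T\otimes C_N(T)\subseteq\cP(n)\otimes D_n,\qquad
\cM_N=(\cP(n)\otimes D_n)/E_N,
\]
and put $\Ann_N(f)=\{p\in D_n\mid f\otimes p\in E_N\}$. This ideal consists of exactly those locality relations for $f$ that follow from the hypotheses.

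\begin{lemma}\label{lem:Universal}
If $p\in\Ann_N(f)$ then $p\,f[a]=0$ for every $(\Sigma,N)$-local tuple $a$. Conversely, there is a $(\Sigma,N)$-local tuple $a$ such that $\Res_{z_1}\cdots\Res_{z_n}p\,f[a]\ne0$ for all $f\in\cP(n)$ and $p\in D_n\setminus\Ann_N(f)$.
\end{lemma}

\begin{proof}
By multilinearity, a polynomial annihilating $\sigma[a_T]$ also annihilates $h[a]$ for $h=g(\sigma(x_T),x_{[n]\setminus T})$. Hence the map $f\otimes p\mapsto p\,f[a]$ vanishes on $E_N$.

For the converse, we use the universal construction of \cite{Roit99,KS1}. Take the free $\cP$-algebra on the symbols $a_i(m)$, $i\in[n]$, $m\in\mathbb Z$, graded by the degrees in the letters $a_1,\dots,a_n$. The map
\[
f\otimes p\mapsto\Res_{z_1}\cdots\Res_{z_n}p\,f[a]
\]
identifies $\cP(n)\otimes L_n$ with its component of degree $(1,\dots,1)$. Factor out the ideal generated by the coefficients of all $p_{J|K}\,\sigma[a_T]$, where $J|K$ is a cut of $T$ and $\sigma\in\Sigma(|T|)$. The tuple $a$ becomes $(\Sigma,N)$-local. The ideal is homogeneous, and its component of degree $(1,\dots,1)$ is $L_nE_N$. The corresponding component of the quotient is therefore $\cM_N\otimes_{D_n}L_n$.

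It remains to see that $\cM_N$ embeds into this module. The algebra $L_n$ is obtained from $D_n[z_n]$ by inverting $z_1\cdots z_n$. This is a monic polynomial in $z_n$ over $D_n$, so it acts injectively on $\cM_N[z_n]$.
\end{proof}

\section{Locality of an operation: sufficient condition}

The ideal $C_N$ is the cocircuit ideal of the multigraph with $N_{ij}$ edges between $i$ and $j$. It is well known in zonotopal algebra \cite{PS,HR}, and so is the next lemma. We include the proof by deletion and contraction since it will be used again.

Suppose $N_{12}>0$. Let $N'$ be obtained from $N$ by decreasing $N_{12}$ by one. Define $N''$ on $\{2,\dots,n\}$ by $N''_{2j}=N_{1j}+N_{2j}$ and $N''_{ij}=N_{ij}$ for $i,j\ge3$. Denote by $p\mapsto\bar p$ the substitution $z_1=z_2$, whose kernel in $D_n$ is $(z_{12})$. Then
\begin{equation}\label{eq:DelCon}
z_{12}C_{N'}\subseteq C_N,\qquad C_{N''}\subseteq\overline{C_N}.
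\end{equation}
The first inclusion is clear on generators. For the second one, use the cuts that do not separate $1$ from $2$.

\begin{lemma}\label{lem:Degree}
The ideal $C_N$ contains every homogeneous $p\in D_n$ of degree greater than $|N|-n+1$.
\end{lemma}

\begin{proof}
Use induction on $|N|$. There is nothing to prove for $n=1$. If $n>1$ and $|N|=0$ then $1\in C_N$. Otherwise we may assume $N_{12}>0$. Since $|N''|-(n-1)+1\le|N|-n+1$, we have $\bar p\in C_{N''}$. By \eqref{eq:DelCon}, $p\equiv z_{12}p'\pmod{C_N}$, where $p'$ is zero or homogeneous of degree $\deg p-1$. By induction $p'\in C_{N'}$, so $p\in C_N$.
\end{proof}

\begin{theorem}\label{thm:Sufficient}
Let $\Sigma$ be a system of operations in an operad $\cP$, and let $f\in\cP(n)$ satisfy \eqref{eq:Cut}. Then $C_N\subseteq\Ann_N(f)$ for every $N$. In particular, for a $(\Sigma,N)$-local tuple $a$, the distribution $f[a]$ is annihilated by all homogeneous $p\in D_n$ with
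\[
\deg p>\sum_{i<j}N_{ij}-n+1.
\]
Moreover, $f[a_1,\dots,a_n]$ is local whenever $a_1,\dots,a_n$ belong to a $\Sigma$-local set.
\end{theorem}

\begin{proof}
Fix a cut $J|K$ of $[n]$. If $T$ crosses it then $p_{J|K}$ is divisible by $p_{J\cap T|K\cap T}\in C_N(T)$. Hence $W_{J|K}\otimes p_{J|K}\subseteq E_N$, and $p_{J|K}\in\Ann_N(f)$. The degree bound follows from Lemmas \ref{lem:Universal} and~\ref{lem:Degree}.

For the last claim, note that only finitely many operations of $\Sigma$ are needed to present $f$ as in \eqref{eq:Cut}. So we may assume that $\bigoplus_k\Sigma(k)$ is finite-dimensional. Then a tuple taken from a $\Sigma$-local set is $(\Sigma,N)$-local for large $N_{ij}$.
\end{proof}

\section{Locality of an operation: necessary condition}

For the converse, we place the two parts of a cut at two different points.

\begin{theorem}\label{thm:Necessary}
Suppose $f\in\cP(n)$ does not satisfy \eqref{eq:Cut}. Then there are distributions $a_1,\dots,a_n$ over a $\cP$-algebra such that $f[a_1,\dots,a_n]$ is not local, although every $\sigma[a_{i_1},\dots,a_{i_k}]$, $\sigma\in\Sigma(k)$, is annihilated by all differences of its variables.
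\end{theorem}

\begin{proof}
Choose a cut with $f\notin W_{J|K}$. Let $Q$ be the quotient of $\cP\langle x_1,\dots,x_n\rangle$ by the ideal generated by all $\sigma(x_{i_1},\dots,x_{i_k})$, $\sigma\in\Sigma(k)$, such that $\{i_1,\dots,i_k\}$ crosses the cut (repeated indices are allowed). This ideal is multihomogeneous, and its multilinear component of degree $n$ is $W_{J|K}$. Hence $f\ne0$ in $Q$.

Consider the $\cP$-algebra $Q\otimes\Bbbk[t,t^{-1}]$. Put $\xi_i=1$ for $i\in J$ and $\xi_i=t$ for $i\in K$, and define
\[
\delta_\xi(z)=\sum_{m\in\mathbb Z}\xi^mz^{-m-1},\qquad a_i(z)=x_i\otimes\delta_{\xi_i}(z).
\]
Then $z\delta_\xi(z)=\xi\delta_\xi(z)$, and for every $g\in\cP(k)$ we have
\[
g[a_{i_1},\dots,a_{i_k}]=g(x_{i_1},\dots,x_{i_k})\otimes\delta_{\xi_{i_1}}(z_1)\cdots\delta_{\xi_{i_k}}(z_k).
\]
Let $g\in\Sigma(k)$. If the set of indices crosses the cut, this distribution is zero. Otherwise all $\xi_{i_s}$ are equal, and it is annihilated by all differences of variables. On the other hand, for $i\in J$ and $j\in K$ we have $z_{ij}^Mf[a]=(1-t)^Mf[a]\ne0$ for every $M$.
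\end{proof}

\begin{theorem}\label{thm:Criterion}
Let $V\subseteq\Sigma$ be systems of operations in an operad $\cP$, and suppose $V$ generates $\cP$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(\cP,\Sigma)$ has the Dong Property;
\item[(ii)] every $\Sigma$-local set over a $\cP$-algebra is $\cP$-local;
\item[(iii)] $W_{J|K}=\cP(n)$ for all $n\ge2$ and all cuts of $[n]$;
\item[(iv)] condition \eqref{eq:Cut} holds for all $f=\sigma(\nu(x_1,\dots,x_k),x_{k+1},\dots,x_n)$ with $\sigma$ in $\Sigma$ and $\nu$ in $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:Sufficient} gives (iii)$\Rightarrow$(ii).

(ii)$\Rightarrow$(i). The value of an operation on products of elements of $X$ is an iterated residue of a polynomial multiple of $h[a]$, where $h$ is a composite operation and $a$ is a tuple from $X$. By (ii), $h[a]$ is local. The differences of the remaining variables commute with the residues, so this value is local too.

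(i)$\Rightarrow$(iv). Suppose $f$ is as in (iv) and $f\notin W_{J|K}$. Since $f\in W_{[k]}$, the set $[k]$ does not cross the cut. Take the distributions from the proof of Theorem~\ref{thm:Necessary}, so that $\xi_1=\dots=\xi_k$. The product $b=\nu_p(a_1,\dots,a_k)$ with $p=1$ equals $\nu(x_1,\dots,x_k)\otimes\delta_{\xi_k}$. Therefore
\[
\sigma(b(z_k),a_{k+1}(z_{k+1}),\dots,a_n(z_n))=f\otimes\delta_{\xi_k}(z_k)\cdots\delta_{\xi_n}(z_n).
\]
This is not local because $\xi_j\ne\xi_k$ for some $j>k$.

(iv)$\Rightarrow$(iii). (In the binary case, compare the rewriting of monomials with two kinds of letters in \cite{KS2}.) Consider a tuple $u=(u_1,\dots,u_n)$ of elements of a $\cP$-algebra, together with a cut $J|K$ of $[n]$. Call it orthogonal if $\sigma(u_T)=0$ for all crossing $T$ and all $\sigma\in\Sigma(|T|)$. All elements of $W_{J|K}$ vanish on such a tuple.

We claim that every multilinear monomial $h$ in the operations of $V$ vanishes on orthogonal tuples. Use induction on the number of operations in $h$, which is positive since $n\ge2$. Write $h=g(\nu(x_T),x_{[n]\setminus T})$, where $\nu$ is in $V$ and $g$ is a shorter monomial. If $T$ crosses the cut then $h(u)=0$. Otherwise, replace the entries $u_T$ by the single entry $\nu(u_T)$, placed in the part containing $T$. The new tuple is orthogonal: a crossing value of $\sigma$ that involves the new entry vanishes by (iv), applied to a subtuple of $u$, and the other crossing values are unchanged. By induction $g$ vanishes on the new tuple, so $h(u)=0$.

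Applying the claim to $x_1,\dots,x_n\in Q$, with $Q$ as in the proof of Theorem~\ref{thm:Necessary}, we get $W_{J|K}=\cP(n)$.
\end{proof}

Suppose now that $\cP$ is generated by $V=\cP(r)$, $r\ge2$. Let $\cF_V$ be the free operad on $V$, and let $R$ be the kernel of $\cF_V(2r-1)\to\cP(2r-1)$. We have $\cF_V(2r-1)=\bigoplus_{|T|=r}F_T$, where $F_T$ is spanned by the monomials whose inner operation is applied to $x_T$.

\begin{corollary}\label{cor:Koszul}
An operad $\cP$ generated in arity $r$ is a Dong operad if and only if every monomial $\mu(\nu(x_1,\dots,x_r),x_{r+1},\dots,x_{2r-1})$ is a linear combination of monomials having $x_{2r-1}$ inside the inner operation. An equivalent condition is
\[
R^\perp\cap\bigoplus_{T\subseteq[2r-2]}F_T^*=0.
\]
\end{corollary}

\begin{proof}
Up to renaming $x_1,\dots,x_{2r-2}$, the first condition says that $W_{J|K}=\cP(2r-1)$ for $K=\{2r-1\}$. So it is necessary. Conversely, any cut of $[2r-1]$ has a part with fewer than $r$ elements. Every $r$-element set containing a fixed element of that part crosses the cut. By symmetry, the first condition thus implies (iv) of Theorem~\ref{thm:Criterion}. Finally, the first condition means $\cF_V(2r-1)=R+\bigoplus_{T\ni 2r-1}F_T$, and the second one is obtained by taking orthogonal complements.
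\end{proof}

For a quadratic operad with $\dim V<\infty$, the space $R^\perp$ gives the relations of $\cP^!$, up to the usual signs and degree shifts. The criterion thus says that no relation of $\cP^!$ involves only monomials having $x_{2r-1}$ outside the inner operation. For $r=2$ this is \eqref{eq:KS}.

\begin{example}
An $r$-Lie (Filippov) algebra has a skew-symmetric $r$-ary bracket such that
\[
[[x_1,\dots,x_r],y_2,\dots,y_r]=\sum_{i=1}^r[x_1,\dots,[x_i,y_2,\dots,y_r],\dots,x_r].
\]
This is a relation of the required form, so the operad of $r$-Lie algebras is a Dong operad.
\end{example}

\begin{example}
Totally associative ternary algebras, defined by $(abc)de=a(bcd)e=ab(cde)$, satisfy the criterion. Partially associative ones, defined by $(abc)de+a(bcd)e+ab(cde)=0$, do not. Indeed, the criterion requires $R$ to project onto $\bigoplus_{T\subseteq[4]}F_T$, which has dimension $4\cdot36=144$, whereas $\dim R\le120$.
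\end{example}

\section{Orders of locality: optimality}\label{sec:Optimal}

We regard $\Lie$ as the suboperad of $\As$ generated by the commutator. Let $\Lie_r$ be its suboperad generated by $\Lie(r)$. For $r=3$ it corresponds to Lie triple systems. Since $\Lie(n)$ is spanned by left-normed commutators, $\Lie_r(n)=\Lie(n)$ for $n\equiv1\pmod{r-1}$, and the other components are zero.

\begin{theorem}\label{thm:Optimal}
Let $r\ge2$, and let $\Sigma$ be any system of operations in $\Lie_r$ containing $\Lie(r)$. Then $(\Lie_r,\Sigma)$ has the Dong Property, and for every $n\equiv1\pmod{r-1}$ and every $N$,
\[
\bigcap_{f\in\Lie_r(n)}\Ann_N(f)=C_N .
\]
If the graph on $[n]$ with edges $\{i,j\}$, $N_{ij}>0$, is connected, then some homogeneous polynomial of degree $|N|-n+1$ lies outside this ideal.
\end{theorem}

The series used below are the correlation functions of lattice vertex operators. The idea of obtaining lower bounds for locality from lattice vertex algebras is due to Roitman \cite{Roit02}.

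\begin{proof}
Take a cut and a left-normed commutator $[x_{i_1},\dots,x_{i_n}]$. Let $k$ be maximal such that $i_1,\dots,i_k$ lie in one part. By the Jacobi identity, $[[x_{i_1},\dots,x_{i_k}],x_{i_{k+1}}]$ is a combination of left-normed commutators starting with $x_{i_{k+1}}$. So $\Lie(n)$ is spanned by left-normed commutators whose first two letters lie in different parts. Their first $r$ letters form a crossing set, which proves (iii) of Theorem~\ref{thm:Criterion}. Theorem~\ref{thm:Sufficient} now shows that the intersection contains $C_N$.

For a word $w=x_{i_1}\cdots x_{i_n}\in\As(n)$, let $\Phi_N(w)\in\Bbbk[[z_1^{\pm1},\dots,z_n^{\pm1}]]$ be the formal expansion of
\[
\prod_{i<j}z_{ij}^{-N_{ij}}
\]
in the domain $|z_{i_1}|>\dots>|z_{i_n}|$. Extend $\Phi_N$ linearly. For the words $ux_ix_jv$ and $ux_jx_iv$, all factors except $z_{ij}^{-N_{ij}}$ have the same expansions, so $z_{ij}^{N_{ij}}\Phi_N(u[x_i,x_j]v)=0$. Hence $f\otimes p\mapsto p\,\Phi_N(f)$ vanishes on the module $E_N$ of the pair $(\Lie,\Lie(2))$. That module contains the module $E_N$ of $(\Lie_r,\Sigma)$, by Theorem~\ref{thm:Sufficient} applied to $(\Lie,\Lie(2))$ and to each operation of $\Sigma$. So it is enough to prove, for all $n$, that
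\begin{equation}\label{eq:Claim}
p\in D_n,\quad p\,\Phi_N(\Lie(n))=0\quad\Longrightarrow\quad p\in C_N .
\end{equation}
The converse of \eqref{eq:Claim} holds by Theorem~\ref{thm:Sufficient}.

Use induction on $|N|$. The cases $n=1$ and $|N|=0$ are trivial. Renumbering changes $\Phi_N$ by a sign only, so assume $N_{12}>0$. The two expansions of $z_{12}^{-1}$ differ by $\delta(z_1-z_2)=\sum_{m\in\mathbb Z}z_1^{-m-1}z_2^m$. Therefore
\[
z_{12}^{N_{12}-1}\Phi_N(u[x_1,x_2]v)=\delta(z_1-z_2)\,\Psi,
\]
where $\Psi$ is the common expansion of the remaining factors. The coefficient of $\Psi$ at any monomial in $z_3,\dots,z_n$ is a Laurent polynomial in $z_1,z_2$, and $\Psi|_{z_1=z_2}=\Phi_{N''}(ux_2v)$. So for every multilinear Lie polynomial $g(x_2,\dots,x_n)$ and every $p\in D_n$,
\begin{equation}\label{eq:Residue}
\Res_{z_1}z_{12}^{N_{12}-1}\,p\,\Phi_N\big(g([x_1,x_2],x_3,\dots,x_n)\big)=\bar p\,\Phi_{N''}(g).
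\end{equation}

Suppose $p\,\Phi_N(\Lie(n))=0$. By \eqref{eq:Residue} and induction, $\bar p\in C_{N''}$. By \eqref{eq:DelCon}, $p\equiv z_{12}p'\pmod{C_N}$ for some $p'\in D_n$. Since $z_{12}\Phi_N=\Phi_{N'}$, the polynomial $p'$ annihilates $\Phi_{N'}(\Lie(n))$. Thus $p'\in C_{N'}$ and $p\in C_N$, which proves \eqref{eq:Claim}.

For the last statement, use induction on $n$, starting with the polynomial $1$ for $n=1$. If the graph of $N$ is connected then so is that of $N''$. Choose a homogeneous polynomial $q$ in the differences of $z_2,\dots,z_n$, of degree $|N''|-n+2$, with $q\,\Phi_{N''}(g)\ne0$ for some $g$. By \eqref{eq:Residue}, the polynomial $z_{12}^{N_{12}-1}q$, of degree $|N|-n+1$, does not annihilate $\Phi_N(\Lie(n))$.
\end{proof}

\section{Orders of locality: binary operads}\label{sec:Binary}

From now on, $\operatorname{char}\Bbbk=0$ and $\cP$ is generated by $\cP(2)$. In this section $\Sigma=\cP(2)$. We write $W_{ij}$ for $W_{\{i,j\}}$, and $U_{ij}$ for the same space when $n=3$. Thus $U_{12}$ is spanned by the monomials $\mu(\nu(x_1,x_2),x_3)$, and $\cP$ is a Dong operad if and only if $U_{12}\subseteq U_{13}+U_{23}$. Put
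\[
\alpha=z_{12}^{N_{12}},\quad\beta=z_{13}^{N_{13}},\quad\gamma=z_{23}^{N_{23}},\qquad
U'=(U_{12}\cap U_{13})+(U_{12}\cap U_{23}).
\]

\begin{proposition}\label{prop:Three}
For every binary operad and $0\ne f\in U_{12}$, the ideal $\Ann_N(f)$ is given by the first applicable line below:
\[
\Ann_N(f)=\begin{cases}
(\alpha,\beta,\gamma), & f\in U_{13}\cap U_{23},\\
(\alpha,\beta), & f\in U_{13},\\
(\alpha,\gamma), & f\in U_{23},\\
(\alpha,\beta)\cap(\alpha,\gamma), & f\in U',\\
(\alpha,\beta\gamma), & f\in U_{13}+U_{23},\\
(\alpha), & \text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
In each line, the stated ideal is contained in $\Ann_N(f)$ by the definition of $E_N$. Conversely, let
\[
f\otimes p=\alpha u+\beta v+\gamma w,\quad u\in U_{12}\otimes D_3,\ v\in U_{13}\otimes D_3,\ w\in U_{23}\otimes D_3 .
\]
Apply to the first tensor factor a functional $\varphi$ with $\varphi(f)=1$. It can be chosen to vanish on any prescribed subspace not containing $f$. Taking $0$, $U_{23}$, $U_{13}$, or $U_{13}+U_{23}$ as this subspace settles every line but the fifth.

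In the fifth line, choose $\varphi$ on $U_{12}$ with $\varphi(U')=0$ and $\varphi(f)=1$. It has one extension to $\cP(3)$ vanishing on $U_{13}$ and another vanishing on $U_{23}$. Hence $p-\alpha\varphi(u)$ is divisible by both $\gamma$ and $\beta$, which are coprime.
\end{proof}

\begin{definition}
A binary Dong operad with $\cP(3)\ne0$ is of {\em commutative type} if $U_{12}=\cP(3)$, of {\em associative type} if $U'=U_{12}\ne\cP(3)$, and of {\em Lie type} if $U'\ne U_{12}$.
\end{definition}

The first of these conditions also appears in \cite{KS2}, in connection with derived operads. For the rest of the section, all $N_{ij}$ are equal to one integer $N\ge1$. Put
\[
c(n,N)=N-1+(n-2)\lfloor (N-1)/2\rfloor .
\]
The first part of the next lemma is dual to the known formula for the initial degrees of symbolic powers of a star configuration (see \cite{GHM}).

\begin{lemma}\label{lem:Star}
For $n\ge2$, the top degree of $B_n=D_n/(z_{ij}^N\mid i<j)$ is $c(n,N)$. The element $z_{12}^mz_{23}^M$ is nonzero in $B_3$ if and only if $m,M<N$ and $m+M\le c(3,N)$.
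\end{lemma}

\begin{proof}
Let $z_{ij}$ act on $\Bbbk[\lambda_1,\dots,\lambda_n]/(\lambda_1+\dots+\lambda_n)$ as $\partial/\partial\lambda_i-\partial/\partial\lambda_j$. The graded dual of $B_n$ is the space $H(n,N)$ of polynomials annihilated by all $z_{ij}^N$, that is, having degree less than $N$ along each of these directions. It contains every monomial $\prod\lambda_i^{e_i}$ with $e_i+e_j<N$ for $i\ne j$. Taking $e_1=\lceil (N-1)/2\rceil$ and all other exponents equal to $\lfloor (N-1)/2\rfloor$, we reach the degree $c(n,N)$.

For the upper bound, use induction on $n+N$, the case $n=2$ being clear. Let $n\ge3$, and let $0\ne F\in H(n,N)$ be homogeneous. If $F|_{\lambda_i=0}\ne0$ for some $i$, this restriction lies in $H(n-1,N)$, so $\deg F\le c(n-1,N)\le c(n,N)$. Otherwise $F=\lambda_1\cdots\lambda_nG$. The degree along a direction is additive, so $N\ge3$ and $G\in H(n,N-2)$. Then $\deg F\le n+c(n,N-2)=c(n,N)$.

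The conditions in the second claim are thus necessary. Assume they hold, and put $s=\max\{0,m+M-N+1\}$. Then $s\le m$, $s\le M$, $2s<N$, and $m+M-s<N$. Hence $\lambda_1^s\lambda_3^s(\lambda_1+\lambda_3)^{m+M-2s}$ lies in $H(3,N)$ and has a nonzero coefficient at $\lambda_1^m\lambda_3^M$. So it is not annihilated by $z_{12}^mz_{23}^M$.
\end{proof}

\begin{theorem}\label{thm:Exact}
Let $\cP$ be a binary Dong operad with $\cP(3)\ne0$, and let $0\le m<N$. Let $M$ be the least integer with the following property: whenever $a,b,c$ are pairwise local of order at most $N$ over a $\cP$-algebra, every $m$-product of $a$ and $b$ is local to $c$ of order at most $M$. Then
\[
M=\begin{cases}
\min\{N,\lfloor (3N-1)/2\rfloor-m\} & \text{for the commutative type},\\
2N-m-1 & \text{for the associative type},\\
3N-m-1 & \text{for the Lie type}.
\end{cases}
\]
\end{theorem}

\begin{proof}
The property says that $\Res_{z_1}z_{12}^mz_{23}^Mf[a,b,c]=0$ for all $f\in U_{12}$ and all such triples. By Lemma~\ref{lem:Universal}, it holds if and only if $z_{12}^mz_{23}^M$ belongs to $I=\bigcap_{f\in U_{12}}\Ann_N(f)$.

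If $U_{12}$ is contained in $U_{13}$ or in $U_{23}$, then all three spaces coincide by symmetry, and the type is commutative. So Proposition~\ref{prop:Three} gives, for the three types respectively,
\[
I=(\alpha,\beta,\gamma),\qquad I=(\alpha,\beta)\cap(\alpha,\gamma),\qquad I=(\alpha,\beta\gamma).
\]
The first case follows from Lemma~\ref{lem:Star}, since $c(3,N)+1=\lfloor (3N-1)/2\rfloor$.

Clearly $z_{12}^mz_{23}^M\in(\alpha,\gamma)$ if and only if $M\ge N$. Expanding $z_{23}^M=(z_{13}-z_{12})^M$, we see that $z_{12}^mz_{23}^M\in(\alpha,\beta)$ if and only if $M\ge2N-m-1$. As $2N-m-1\ge N$, this settles the second case.

In the third case, $I\subseteq(\alpha,\gamma)$ forces $M\ge N$. Cancelling $\gamma$, we obtain the equivalent condition $z_{12}^mz_{23}^{M-N}\in(\alpha,\beta)$, that is, $M\ge3N-m-1$.
\end{proof}

Let $s_{\cP}(n,N)$ be the top degree of the module $\cM_N$ in arity $n$. For a fixed bracketing, the iterated products with indices $m_1,\dots,m_{n-1}$ are the products $f_p$, where $p$ runs over the monomials in $n-1$ linearly independent differences. By Lemma~\ref{lem:Universal}, $s_{\cP}(n,N)$ is therefore the greatest sum of indices in a nonzero iterated product of $n$ distributions that are pairwise local of order at most $N$. This is the locality function in the sense of \cite{Roit02}. Its values for $\As$ and $\Lie$ follow from \cite{Roit99,Roit02}.

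\begin{theorem}\label{thm:Growth}
Let $\cP$ be a binary Dong operad, $n\ge3$, $\cP(n)\ne0$. Then
\begin{align*}
s_{\cP}(n,N)&=N-1+(n-2)\lfloor (N-1)/2\rfloor &&\text{for the commutative type},\\
s_{\cP}(n,N)&\le(n-1)(N-1) &&\text{for the associative type},\\
s_{\cP}(n,N)&\le N\tbinom n2-n+1 &&\text{for the Lie type}.
\end{align*}
The inequalities turn into equalities for $\As$ and $\Lie$, respectively. For $n=3$ they are equalities for every operad of the given type.
\end{theorem}

\begin{proof}
The bound for the Lie type is Theorem~\ref{thm:Sufficient}, and its sharpness is Theorem~\ref{thm:Optimal}.

For the commutative type, we show that $W_{ij}=\cP(n)$ by induction on $n\ge2$. The space $\cP(n)$ is spanned by the elements $h=g(\nu(x_k,x_l),\dots)$. If $\{k,l\}=\{i,j\}$ then $h\in W_{ij}$. If these pairs are disjoint, apply induction to $g$. In the remaining case, say $k=i$ and $l\ne j$, apply induction to the first argument of $g$ and to $x_j$. Then $h$ becomes a combination of monomials with a subword $\mu(\nu(x_i,x_l),x_j)$. Since $U_{12}=\cP(3)$, this subword can be rewritten so that $x_i$ and $x_j$ are multiplied first. Thus $\cM_N=\cP(n)\otimes B_n$, and Lemma~\ref{lem:Star} applies.

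For the associative type, it is enough to prove that
\begin{equation}\label{eq:Step}
s_{\cP}(n,N)\le s_{\cP}(n-1,N)+N-1,\quad n\ge2,
\end{equation}
since $s_{\cP}(1,N)=0$. We have $\cP(n)=\sum W_{ij}$, so by symmetry it suffices to bound the degrees in the image $\cM'$ of $W_{12}\otimes D_n$ in $\cM_N$. Write $\cP(n-1)\otimes D_{n-1}$ in the variables with indices $2,\dots,n$. The images of the maps
\[
\cP(n-1)\otimes D_{n-1}\to\cM'/z_{12}\cM',\quad
g\otimes q\mapsto g(\nu(x_1,x_2),x_3,\dots,x_n)\otimes q,
\]
for $\nu\in\cP(2)$, together span the target.

These maps vanish on the relations $W_{ij}\otimes(z_{ij}^N)$ of arity $n-1$. This is clear for $i,j\ge3$. If $g\in W_{2j}$, then its image is a combination of monomials with a subword $\mu(\nu(x_1,x_2),x_j)$. Since $U_{12}=U'$, that image equals $h_1+h_2$ with $h_1\in W_{12}\cap W_{1j}$ and $h_2\in W_{12}\cap W_{2j}$. In $\cM_N$ we then have
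\[
(h_1+h_2)\otimes z_{2j}^N=h_1\otimes(z_{2j}^N-z_{1j}^N)\in z_{12}\cM'.
\]
So $\cM'/z_{12}\cM'$ vanishes in degrees above $s_{\cP}(n-1,N)$. As $z_{12}^N\cM'=0$, we get \eqref{eq:Step}.

Suppose $\Gamma$ is a tree on $[n]$, and some nonzero functional on $\cP(n)$ vanishes on $W_{ij}$ whenever $\{i,j\}$ is not an edge of $\Gamma$. Then $\cM_N$ maps onto $D_n/(z_{ij}^N\mid\{i,j\}\in\Gamma)$, whose top degree is $(n-1)(N-1)$. For $\As$, take the path $1,2,\dots,n$ and the coefficient at $x_1\cdots x_n$.

The equalities for $n=3$ follow from Theorem~\ref{thm:Exact} with $m=0$.
\end{proof}

\begin{example}
In a Novikov algebra, right commutativity and left symmetry give
\[
(x_1x_2)x_3=(x_1x_3)x_2,\qquad
(x_1x_2)x_3+x_3(x_1x_2)=(x_3x_2)x_1+x_1(x_3x_2).
\]
The left-hand sides and their images under $(12)$ span $U_{12}$, so $U_{12}=U'$. Since $\dim U_{12}\le4<6=\dim\Nov(3)$, the type is associative, and the exact order in the Dong Lemma is $2N-m-1$.

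In the Novikov algebra $\Bbbk[t]$ with $u\circ v=uv'$, put $x_1=t^{n-1}$ and $x_j=1$ for $j\ge2$. Then $x_i\circ x_j=0$ for $i,j\ge2$, while $x_n\circ(\cdots\circ(x_2\circ x_1))\ne0$. This gives a functional as in the proof above, with $\Gamma$ a star. Therefore
\[
s_{\Nov}(n,N)=(n-1)(N-1).
\]
\end{example}

\begin{example}
The operads of Poisson, Leibniz, and alternative algebras are Dong operads \cite{KS1}. The first two map onto $\Lie$, so they are of Lie type and have the same locality function as $\Lie$. For the third one, $\dim\Alt(3)=7$ and $\dim U_{ij}\le4$. Any two of the spaces $U_{ij}$ span $\Alt(3)$, so they have dimension $4$ and meet in a line. Hence $\dim U'\le2$, and $\Alt$ is of Lie type as well.
\end{example}

\begin{remark}
For $n\ge4$, the locality function of an individual operad of associative or Lie type depends on its identities of higher degree, and we do not compute it in general. In particular, we do not know whether its growth in $n$ can be strictly between linear and quadratic.
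\end{remark}

\section{Applications to operads without the Dong Property}\label{sec:Index}

For a binary operad $\cP$, let $\cP_{\le d}$ be the system of all operations of arity at most $d$. Define the {\em Dong index} $d(\cP)$ as the least $d\ge2$ such that $(\cP,\cP_{\le d})$ has the Dong Property, and put $d(\cP)=\infty$ if there is none. By Theorem~\ref{thm:Criterion}, locality in degrees at most $d(\cP)$ implies locality in all degrees. Dong operads are those of index~$2$.

The outermost product of a multilinear monomial divides its variables into two parts. We call this the {\em outer cut} of the monomial.

\begin{corollary}\label{cor:Index}
For $d\ge2$, we have $d(\cP)\le d$ if and only if every monomial in $\cP(d+1)$ is a linear combination of monomials with other outer cuts.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Criterion} with $V=\cP(2)$. Condition (iv) involves only $n\le d+1$, and it is trivial for $n\le d$. For $n=d+1$, the space $W_{J|K}$ is spanned by the monomials having a proper subword that crosses the cut. These are exactly the monomials whose outer cut is not $J|K$.
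\end{proof}

\begin{example}
The linearized Jordan identity is
\begin{multline*}
(x_1x_2)(x_3x_4)+(x_1x_3)(x_2x_4)+(x_2x_3)(x_1x_4)\\
=((x_1x_2)x_4)x_3+((x_1x_3)x_4)x_2+((x_2x_3)x_4)x_1,
\end{multline*}
and Malcev algebras satisfy the identity of Sagle \cite{Sagle},
\[
(x_1x_3)(x_2x_4)=((x_1x_2)x_3)x_4+((x_2x_3)x_4)x_1+((x_3x_4)x_1)x_2+((x_4x_1)x_2)x_3 .
\]
In each identity the outer cuts are pairwise different, and both shapes of (anti)commutative monomials of degree $4$ occur. Neither variety has identities of degree $3$ beyond (anti)commutativity. So both have Dong index~$3$. (As far as we know, a Jordan version of the Dong Lemma with strengthened hypotheses goes back to Zelmanov \cite{Zel}.)
\end{example}

\begin{example}
Every integer $d\ge2$ is the Dong index of a binary quadratic operad. Take operations $\circ_1,\dots,\circ_{d-1}$ with no symmetry, and set all monomials of degree $3$ equal to zero except those of the form $(x\circ_iy)\circ_{i+1}z$. The nonzero monomials are linearly independent, and $\cP(d)\ne0=\cP(d+1)$. Hence $d(\cP)=d$.
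\end{example}

We use the following description of the dendriform splitting \cite{GK}. A $\pre\cP$-algebra is a space $B$ with operations $\mu_\prec,\mu_\succ$, $\mu\in\cP(2)$, such that for every associative algebra $P$ with the identity $pqr=qpr$, the formula
\[
\mu(p\otimes b,q\otimes c)=pq\otimes\mu_\succ(b,c)+qp\otimes\mu_\prec(b,c)
\]
makes $P\otimes B$ a $\cP$-algebra. For $\cP=\Com$ one gets Zinbiel algebras: $b\succ c=c\prec b$ and
\begin{equation}\label{eq:Zinbiel}
(a\prec b)\prec c=a\prec(b*c),\quad\text{where } b*c=b\prec c+c\prec b.
\end{equation}
If $Z$ is a Zinbiel algebra then $P\otimes Z$ is commutative and associative. So for every $\cP$-algebra $A$, the space $Z\otimes A$ is a $\pre\cP$-algebra, with $\mu_\prec={\prec}\otimes\mu$ and $\mu_\succ={\succ}\otimes\mu$.

\begin{theorem}\label{thm:Pre}
Let $\cP$ be a binary operad with $\cP(n)\ne0$ for all $n$. Then $d(\pre\cP)=\infty$. In particular, the operads of pre-Lie, dendriform, and Zinbiel algebras have infinite Dong index.
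\end{theorem}

\begin{proof}
Fix $d\ge2$. Choose a nonzero monomial $h=\mu(u(x_J),v(x_K))\in\cP(2d)$. Replacing $\mu$ by its opposite if necessary, we may assume $k=|K|\ge d$.

Let $Z_J$ and $Z_K$ be the free Zinbiel algebras on the letters $y_i$, for $i\in J$ and $i\in K$ respectively. Each has the nonempty words as a basis, $*$ is the shuffle product, and $(yw)\prec w'=y(w*w')$ for a letter $y$. Let $\tilde u\in Z_J$ and $\tilde v\in Z_K$ be obtained from $u$ and $v$ by replacing $x_i$ with $y_i$ and every operation with $\prec$. Each of them is a nonempty sum of distinct words with a common first letter.

Let $y_{i_1}\cdots y_{i_k}$ be one of the words in $\tilde v$. Define a functional $\varphi$ on $Z_K$ by letting $\varphi(w)$ be the coefficient of the word $w$ in the left-normed commutator $[y_{i_1},\dots,y_{i_k}]$. Only one word of this commutator starts with $y_{i_1}$, so $\varphi(\tilde v)=1$. Lie polynomials are orthogonal to shuffles of nonempty words \cite{Ree}, so $\varphi(Z_K*Z_K)=0$.

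Put $Z'=Z_J\otimes\Bbbk[\varepsilon]/(\varepsilon^2)$. Extend the products of $Z_K$ and $Z'$ to $Z=Z_K\oplus Z'$ by
\[
s\prec w=\varepsilon\varphi(w)s,\qquad w\prec s=0,\qquad s\in Z',\ w\in Z_K .
\]
Let us check \eqref{eq:Zinbiel} when the arguments are not all in one summand. If $a\in Z_K$, both sides vanish. If $a\in Z'$ and $b,c\in Z_K$, they vanish because $\varepsilon^2=0$ and $\varphi(b*c)=0$. If $a\in Z'$ and $\{b,c\}=\{s,w\}$, both sides equal $\varepsilon\varphi(w)(a\prec s)$. So $Z$ is a Zinbiel algebra.

Consider a monomial in the $y_i$ that crosses the cut. It has a subword which is the product of an element of $Z_J$ and an element of $Z_K$. This subword is zero unless the latter factor has degree $k$. Hence all crossing monomials of degree at most $d$ vanish in $Z$.

Now take the elements $y_i\otimes x_i$ of the $\pre\cP$-algebra $Z\otimes\cP\langle x_1,\dots,x_{2d}\rangle$. For $\Sigma=(\pre\cP)_{\le d}$, all elements of $W_{J|K}$ vanish on this tuple. But the monomial obtained from $h$ by replacing each operation $\nu$ with $\nu_\prec$ takes the value
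\[
(\tilde u\prec\tilde v)\otimes h=\varepsilon\tilde u\otimes h\ne0 .
\]
Thus condition (iii) of Theorem~\ref{thm:Criterion} fails for every $d$.
\end{proof}

\end{document}
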